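# Sojourn time in a single server queue with threshold control: quasi-birth-and-death dynamics and general distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a first-come first-served queue whose dynamics may depend arbitrarily on the queue length up to a threshold $K$. Adan and D'Auria computed the Laplace transform of the stationary sojourn time for two service rates and exponential interarrival, service and inspection times, and they proposed quasi-birth-and-death processes as the next case. We solve that case. With $d$ phases the sojourn time is of phase type, with an explicit representation of order at most $(K+1)(K+d)d$. We also determine exactly the largest possible degree of its transform. For $d\ge2$ this shows that the order cannot be improved when $K\le3$, and is optimal within a factor two for every $K$. We then allow any one of the three distributions to be arbitrary, the other two being of phase type, and obtain the transform in each case. No truncation of the queue is involved.

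**AMS subject classifications.** 60K25, 60J27, 90B22.

## 1 Introduction

A single server handles customers in order of arrival, and a controller inspects the queue from time to time. The controller selects a fast service rate if it finds more than $K$ customers, and a slow rate otherwise. Customers who join later can therefore shorten the stay of those in front of them. For this reason the sojourn time cannot be read off from the queue length by the distributional form of Little's law.

Adan and D'Auria [1, Proposition 3.2 and Theorem 3.4] gave a finite formula for the transform of the stationary sojourn time when all three distributions are exponential. Their tool is a generating function with a matrix argument. They outlined the extension to Erlang inspection times, indicated that phase-type distributions can be handled similarly, and left general quasi-birth-and-death (QBD) processes open.

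The closest general result is due to Ozawa [10]. For a QBD with $d$ phases that is homogeneous on all positive levels, he obtained a representation of the sojourn time of order $d^2$. Horváth, Van Houdt and Telek [5] related it to the representation of order $d$ for MAP/MAP/1 queues. A threshold cannot be removed by merging levels, because a change of level would then no longer correspond to one arrival or one departure. Artalejo and Economou [2] treat waiting times algorithmically for Markovian queues with hysteretic control. Queue lengths and workloads under Poisson inspection are studied in [3, 9], and optimal thresholds for general service times in [4]. We have not found the results below in this literature.

In Section 2 we treat every stable QBD that is homogeneous above level $K$. Theorem 2.2 gives a phase-type representation of the sojourn time. Theorem 2.3 lists the possible poles of its transform with their multiplicities, and shows that the resulting bound on the degree is attained. We use the matrix generating function of [1] in a transposed arrangement, in which it satisfies a single linear equation with a probabilistic meaning. For $K=0$ this gives a representation of Ozawa's type.

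We then leave the Markovian setting. Sections 3, 4 and 5 allow, respectively, arbitrary interarrival times, service requirements and inspection intervals with finite mean. Deterministic and heavy-tailed distributions are included. In Sections 3 and 4 the answer involves only finite matrices and the transform of the general distribution. In Section 5 it is given by a finite linear system whose coefficients are limits of contour integrals. Technical proofs are collected in the appendix.

## 2 Model with Markovian control

Probability vectors are rows and $\mathbf 1$ is a column of ones. A scalar added to a matrix stands for a multiple of the identity. Transforms are evaluated at $s>0$. We call a Markov chain *stable* if some state on its lowest level is reached in finite mean time from every state, itself included.

The state of the queue is $(\ell,j)$, where the level $\ell$ is the number of customers and $j\in\{1,\dots,d\}$ is a phase. At level $\ell$ the generator has blocks $U_\ell$ for arrivals, $D_\ell$ for departures and $L_\ell$ for the remaining transitions. We assume that
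$$(U_\ell,L_\ell,D_\ell)=(U,L,D)\qquad(\ell>K).\tag{2.1}$$
Customers leave in order of arrival. The process is stable, with stationary vectors $\pi_\ell$ and arrival rate $\bar\lambda=\sum_\ell\pi_\ell U_\ell\mathbf 1>0$.

The model of [1] has $d=2$, $U_\ell=\lambda I$ and $D_\ell=\operatorname{diag}(\mu_0,\mu_1)$. The phase may also record a Markovian arrival process, phase-type service and inspection clocks, and the memory of a hysteretic controller.

Let $G_\ell$ be the matrix of first passage probabilities from level $\ell$ to level $\ell-1$, and put $W_\ell=-(L_\ell+U_\ell G_{\ell+1})$. It is standard [6] that $W_\ell^{-1}\ge0$, $G_\ell=W_\ell^{-1}D_\ell$ and $\pi_\ell=\pi_{\ell-1}U_{\ell-1}W_\ell^{-1}$.

The vector $\alpha_\ell=\pi_\ell U_\ell/\bar\lambda$ gives the probability that an arrival finds $\ell$ customers, jointly with the phase just after the arrival. It satisfies $\alpha_\ell=\alpha_{\ell-1}R_\ell$, where $R_\ell=W_\ell^{-1}U_\ell$. Omitting the index above level $K$, we have
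$$\alpha_{K+h}=\alpha_KR^h,\qquad h\ge0.\tag{2.2}$$
The spectral radius of $R$ is less than one, because $\sum_hR^hW^{-1}\mathbf 1$ is the vector of mean times needed to descend one level.

As in [1], a tagged customer is at *site* $(n,m)$ if it has position $n\ge1$ and $m$ customers behind it. Once $m\ge K$, the level stays above $K$ until this customer leaves. We may therefore replace $m$ by $\min(m,K)$ and regard $e=(m,j)$ as an extended phase with $(K+1)d$ values.

Let $\mathbf L_n$ and $\mathbf D_n$ be block diagonal, with blocks $L_{n+m}$ and $D_{n+m}$ for $0\le m\le K$. Let $\mathbf U_n$ have the block $U_{n+m}$ in position $(m,\min(m+1,K))$ and zeros elsewhere. For $n>K$ these matrices do not depend on $n$, and we again omit the index. The matrix $J=(I\ 0\ \cdots\ 0)$ selects $m=0$.

Let $\psi_n$ be the column of transforms of the remaining sojourn time from position $n$, with $\psi_0=\mathbf 1$. Conditioning on the first transition gives
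$$(s-\mathbf L_n-\mathbf U_n)\psi_n=\mathbf D_n\psi_{n-1}.\tag{2.3}$$
The stationary sojourn time $S$ has transform $\psi(s)=\sum_{n\ge1}\alpha_{n-1}J\psi_n$. To sum this series, define the $(K+1)d\times d$ matrix
$$\Phi=\sum_{h\ge0}\psi_{K+1+h}\,\alpha_KR^h.$$

**Lemma 2.1.** *We have*
$$\psi(s)=\sum_{n=1}^K\alpha_{n-1}J\psi_n+\operatorname{tr}(J\Phi),\tag{2.4}$$
*and $\Phi$ is the unique solution of*
$$(s-\mathbf L-\mathbf U)\Phi-\mathbf D\Phi R=\mathbf D\psi_K\alpha_K.\tag{2.5}$$

*Proof.* Equation (2.4) follows from (2.2) and the cyclic invariance of the trace. To obtain (2.5), take $n=K+1+h$ in (2.3), multiply on the right by $\alpha_KR^h$, and sum over $h$.

The difference $X$ of two solutions satisfies $X=MXR$, where $M=(s-\mathbf L-\mathbf U)^{-1}\mathbf D$ has spectral radius less than one. Iterating gives $X=0$. ∎

**Remark.** The proof uses (2.3) only for $n>K$. The lemma therefore also evaluates $\sum_n\alpha_{n-1}J\psi_n$ when arbitrary vectors are added to the right side of (2.3) for $n\le K$.

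Put $\beta=\alpha_K(I-R)^{-1}$. We construct a finite chain in which all positions above $K$ are replaced by a *label* $i\in\{1,\dots,d\}$ with $\beta_i>0$. Its states are $(n,e)$ for $1\le n\le K$, the labelled states $(*,e,i)$, and an absorbing state representing position $0$.

- From $(n,e)$ the chain moves as the tagged customer does.
- From $(*,e,i)$ it moves to $(*,e',i)$, $e'\ne e$, at rate $(\mathbf L+\mathbf U)_{ee'}$.
- From $(*,e,i)$ a departure with new extended phase $e'$ occurs at rate $\mathbf D_{ee'}$. It leads to $(*,e',i')$ with probability $\beta_{i'}R_{i'i}/\beta_i$, and to $(K,e')$ with probability $\alpha_{K,i}/\beta_i$.

The last probabilities sum to one because $\beta=\beta R+\alpha_K$. The chain starts in $(n,(0,j))$ with probability $\alpha_{n-1,j}$, and in $(*,(0,j),j)$ with probability $\beta_j$.

**Theorem 2.2.** *The sojourn time $S$ is distributed as the absorption time of this chain. In particular, it is of phase type, of order at most $(K+1)(K+d)d$.*

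*Proof.* If $\beta_i=0$, then column $i$ of $\Phi$ vanishes. For the other columns, divide entry $(e,i)$ of (2.5) by $\beta_i$. The result is the first-step equation of the finite chain at $(*,e,i)$, in the unknowns $\Phi_{ei}/\beta_i$. Equations (2.3) for $n\le K$ are the first-step equations at the remaining states.

For $s>0$ these equations have a unique solution, namely the transforms of the absorption time. Averaging over the initial distribution gives (2.4). There are at most $K(K+1)d+(K+1)d^2$ transient states. ∎

If $a$ is the initial vector and $A$ the subgenerator of the finite chain, then $\mathbb P(S>t)=ae^{tA}\mathbf 1$ and $\mathbb ES^k=k!\,a(-A)^{-k}\mathbf 1$. Thus no transform needs to be inverted or differentiated.

### 2.1 Poles and minimal order

The *degree* of a rational transform is the degree of its denominator in lowest terms. It is a lower bound on the order of every phase-type or matrix-exponential representation. Write $\chi_X(s)=\det(s-X)$ and
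$$\chi=\chi_L^{(2K-3)^+}\;\chi_{L+U}^{K}\;\prod_{\ell=1}^K\chi_{L_\ell}^{\ell}\;\prod_r\chi_{L+rD}^{K}\,\chi_{L+U+rD},\tag{2.6}$$
where $r$ runs through the eigenvalues of $R$ with multiplicity. This polynomial has degree
$$\delta(K,d)=(K+1)d^2+\Big(\tfrac12K(K+3)+(2K-3)^+\Big)d.$$

**Theorem 2.3.** *The product $\chi\psi$ is a polynomial. For all $K\ge0$ and $d\ge2$, the largest degree of $\psi$ among stable QBDs satisfying (2.1) is exactly $\delta(K,d)$. For $d=1$ and $K\ge1$ it is $\delta(K,1)-K+1$.*

The proof is in Appendix A. It also shows that the maximum is attained for generic values of the parameters used there.

The order in Theorem 2.2 equals $\delta(K,d)$ for $K\le3$. For larger $K$ it exceeds $\delta(K,d)$ by $\binom{K-2}{2}d$, and it is always less than $2\delta(K,d)$. In particular, Ozawa's order $d^2$ is optimal for every $d$.

**Remark.** In the model of [1] we have $L_1=\dots=L_K$. A tagged customer visits at most $2K-1$ sites on levels $1,\dots,K$. The same proof then allows $\prod_\ell\chi_{L_\ell}^\ell$ to be replaced by $\chi_{L_1}^{2K-1}$, so that the degree is at most linear in $K$.

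### 2.2 Analytical example

We compare (2.6) with the example in [1, Section 3.2]. There $K=2$, $\mu_0=1$, $\mu_1=3/2$, $\lambda=9/8$, and the inspection rate is $1/8$. Hence
$$L=\begin{pmatrix}-9/4&1/8\\0&-21/8\end{pmatrix},\qquad L_1=L_2=\begin{pmatrix}-17/8&0\\1/8&-11/4\end{pmatrix},\qquad R=\begin{pmatrix}3/4&1/4\\0&3/4\end{pmatrix}.$$
Formula (2.6) allows simple poles at $-9/4$ and $-21/8$, triple poles at $-17/8$ and $-11/4$, and a double pole at $-9/8$. These are exactly the multiplicities in the transform computed in [1]. Its other two poles are $-3/2$ and $-3/8$, at each of which several factors of (2.6) vanish together.

## 3 Model with general interarrival times

Let the arrivals form a renewal process whose generic interval $T>0$ has finite mean and transform $\tau$. Between arrivals the queue evolves according to $L_\ell$ and $D_\ell$, with $(L_\ell+D_\ell)\mathbf 1=0$. In this section $U_\ell$ is a *stochastic* matrix, which changes the phase when an arrival finds $\ell$ customers. We retain (2.1) and the definitions of the boldface matrices, and assume that the chain observed just after arrivals is stable.

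This chain is of GI/M/1 type. By the matrix-geometric theorem [7, Chapter 1], (2.2) still holds, with $R$ the minimal nonnegative solution of
$$R=\sum_{h\ge0}R^hA_h,\qquad \sum_{h\ge0}A_hz^h=\mathbb E\,e^{T(L+zD)}\,U.$$
The spectral radius of $R$ is less than one, and $\alpha_0,\dots,\alpha_K$ solve the finite boundary equations.

Let $\psi_n(x)$ be the vector of transforms from position $n$ when the next arrival is due after time $x$. Put $\psi_0(x)=\mathbf 1$ and $\Phi(x)=\sum_h\psi_{K+1+h}(x)\alpha_KR^h$. The backward equations, summed as in Lemma 2.1, give
$$\begin{aligned}
\psi_n'(x)&=(\mathbf L_n-s)\psi_n(x)+\mathbf D_n\psi_{n-1}(x),&\psi_n(0)&=\mathbf U_n\,\mathbb E\psi_n(T),\\
\Phi'(x)&=(\mathbf L-s)\Phi(x)+\mathbf D\Phi(x)R+\mathbf D\psi_K(x)\alpha_K,\quad&\Phi(0)&=\mathbf U\,\mathbb E\Phi(T).
\end{aligned}\tag{3.1}$$
Collect $\psi_1(x),\dots,\psi_K(x)$ and the numbers $\Phi_{ei}(x)/\beta_i$ with $\beta_i>0$ in a column $V(x)$. Then (3.1) reads
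$$V'=(\mathcal A-s)V+b,\qquad V(0)=\mathcal B\,\mathbb EV(T).$$
Here $\mathcal A$ is the subgenerator of the chain in Theorem 2.2 with the arrival transitions omitted, and $b=-\mathcal A\mathbf 1$. The stochastic matrix $\mathcal B$ applies $\mathbf U_n$ to the extended phase and leaves the position or label unchanged. Let $a$ be the initial vector defined before Theorem 2.2.

**Theorem 3.1.** *With $\tau(s-\mathcal A)=\mathbb E\,e^{T(\mathcal A-s)}$,*
$$\psi(s)=a\,\big(I-\tau(s-\mathcal A)\mathcal B\big)^{-1}\big(I-\tau(s-\mathcal A)\big)(s-\mathcal A)^{-1}b.$$

*Proof.* The differential equation has solution
$$V(x)=e^{x(\mathcal A-s)}V(0)+\big(I-e^{x(\mathcal A-s)}\big)(s-\mathcal A)^{-1}b.$$
Set $x=T$, take expectations and use the boundary condition. The resulting system for $\mathbb EV(T)$ is nonsingular, because $\tau(s-\mathcal A)\mathcal B$ is nonnegative with row sums at most $\tau(s)<1$. Finally, $\psi(s)=a\,\mathbb EV(T)$ as in (2.4). ∎

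## 4 Model with general service requirements

Now let the service requirements be independent copies of $B>0$, with finite mean and transform $\widehat B$. The blocks $U_\ell$ and $L_\ell$ describe arrivals and phase changes, with $(U_\ell+L_\ell)\mathbf 1=0$ and $L_0$ nonsingular.

A positive diagonal matrix $C_\ell$ gives the speed of the server in each phase at level $\ell$. The speed may thus change during a service. In this section $D_\ell$ is a *stochastic* matrix, which changes the phase at a service completion. We assume (2.1) and $C_\ell=C$ for $\ell>K$, and we take $K\ge1$ without loss of generality.

Assume that the chain observed at service starts is stable, with transition blocks $P_{k\ell}$ and stationary vectors $y_\ell$, $\ell\ge1$. It is of M/G/1 type, and we recall its classical solution [8, Chapters 2 and 3]. For $k>K$ we have $P_{k\ell}=A_{\ell-k+1}$, where
$$A(z)=\sum_hA_hz^h=\widehat B\big(-C^{-1}(L+zU)\big)D.$$
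Let $G$ be the minimal nonnegative solution of $G=\sum_hA_hG^h$. Up to normalization, $y_1,\dots,y_{K+1}$ form the stationary vector of the finite chain in which a jump to level $K+1+h$ is redirected to level $K+1$, with block $P_{k,K+1+h}G^h$. The function $Y(z)=\sum_hy_{K+1+h}z^h$ is determined by
$$Y(z)\big(z-A(z)\big)=z\sum_{k=1}^Ky_kP_k(z)-y_{K+1}A_0,\qquad P_k(z)=\sum_hP_{k,K+1+h}z^h.\tag{4.1}$$
In the open unit disk, $z-A(z)$ is singular only at eigenvalues of $G$, where $Y$ is obtained by continuity. The forcing terms are explicit: $P_k(z)=\mathbb Ep_k(B)$, where
$$C_kp_k'=L_kp_k+U_kp_{k+1},\quad p_k(0)=0\quad(k\le K+1),\qquad p_{K+2}(x)=e^{xC^{-1}(L+zU)}D.$$

We follow a tagged customer using the amount of completed work as the clock. Let $\mathbf C_n$ be block diagonal with blocks $C_{n+m}$, and put
$$\mathbf A_n=\mathbf C_n^{-1}(\mathbf L_n+\mathbf U_n-s),\qquad M_n=\widehat B(-\mathbf A_n)\mathbf D_n.$$
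The transforms $\psi_n$ from position $n$, taken at a service start, satisfy $\psi_n=M_n\psi_{n-1}$ with $\psi_0=\mathbf 1$. For $n>K$ we write $\mathbf A$ and $M$. The matrix $M$ is nonnegative with row sums less than one.

Suppose that the level is $\ell$ and that $x$ units of work remain in the current service. Let $f_\ell(x)$, a column indexed by the phase, be the expected sum of $e^{-sS}$ over the customers who arrive before this service ends. An arrival takes position $\ell+1$, so
$$C_\ell f_\ell'(x)=L_\ell f_\ell(x)+U_\ell\big(f_{\ell+1}(x)+Je^{x\mathbf A_{\ell+1}}\mathbf D_{\ell+1}\psi_\ell\big),\qquad f_\ell(0)=0.\tag{4.2}$$
This infinite system can be closed with one $d\times(K+1)d$ matrix $Z(x)$, defined by
$$CZ'(x)=LZ(x)+U\big(Z(x)M+Je^{x\mathbf A}\mathbf D\big),\qquad Z(0)=0.\tag{4.3}$$

**Theorem 4.1.** *For $\ell>K$ we have $f_\ell(x)=Z(x)\psi_\ell$. Put $y^0=y_1\widehat B(-C_1^{-1}L_1)D_1(-L_0)^{-1}U_0$. Then*
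$$\psi(s)=y^0J\psi_1+\sum_{\ell=1}^Ky_\ell\,\mathbb Ef_\ell(B)+\sum_{j=1}^d\mathbb EZ_j(B)\;Y_j(M)\,\psi_{K+1},\tag{4.4}$$
*where $Z_j$ is row $j$ of $Z$ and $Y_j$ is component $j$ of $Y$. Each expectation in (4.4) is a finite linear combination of values of $\widehat B$ and its derivatives.*

*Proof.* For $\ell>K$ we have $\psi_{\ell+1}=M\psi_\ell$. Multiplying (4.3) by $\psi_\ell$ therefore shows that $Z\psi_\ell$ solves (4.2) on these levels. These equations form a linear differential equation with a bounded operator on the space of bounded sequences, so the solution is unique.

Consider a stationary cycle from one service start to the next. It contains one departure, and hence one arrival on average. Thus $\psi(s)$ is the expected sum of $e^{-sS}$ over the arrivals in the cycle.

An arrival to an empty system occurs with probability vector $y^0$ and contributes $y^0J\psi_1$. The other arrivals contribute $\sum_\ell y_\ell\mathbb Ef_\ell(B)$. The part of this sum with $\ell>K$ equals
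$$\sum_{h\ge0}y_{K+1+h}\,\mathbb EZ(B)\,M^h\psi_{K+1},$$
which is the last term of (4.4).

Finally, $f_1,\dots,f_K$, $Z$ and the matrices $e^{x\mathbf A_n}$, $n\le K+1$, jointly solve a finite linear system with constant coefficients. Their entries are therefore combinations of functions $x^ke^{-\theta x}$. They grow at most linearly, so $\operatorname{Re}\theta\ge0$, and $k\le1$ when $\operatorname{Re}\theta=0$. Each such function has the finite expectation $(-1)^k\widehat B^{(k)}(\theta)$. ∎

The matrix $Y_j(M)$ requires only finitely many derivatives of $Y_j$ at the eigenvalues of $M$. These lie in the open unit disk, so they are supplied by (4.1).

**Remark.** For an uncontrolled M/G/1 queue with load $\rho$, put $\nu=\lambda(1-\widehat B(s))$. Then $Z(x)\mathbf 1=\lambda(e^{-\nu x}-e^{-sx})/(s-\nu)$, and (4.4) reduces to the Pollaczek–Khinchine formula $(1-\rho)s\widehat B(s)/(s-\nu)$.

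## 5 Model with general inspection times

In this section the inspections form an independent renewal process, whose generic interval $T>0$ has finite mean and transform $\tau$. There are finitely many *modes* $\kappa$. Each is a QBD satisfying (2.1), with common $d$ and $K\ge1$ and with generator $Q_\kappa$.

An inspection that finds the state $(\ell,j)$ selects mode $\kappa(\ell,j)$ until the next inspection, and $\kappa(\ell,j)=1$ for $\ell>K$. We assume that mode 1 is stable. We also assume that the chain of states found by the inspections has a state accessible from all states. The other modes need not be stable. For the policy of [1], the modes are the two service speeds.

Between inspections the queue can move arbitrarily far in both directions, so the embedded chain has neither of the forms used above. Instead we use the fact that the policy differs from mode 1 at only finitely many states. The perturbation argument is in the spirit of Schweitzer [12], and we apply it to the queue and its customers simultaneously.

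Let $\mathcal X_0$ be the set of queue states $(\ell,j)$, and let $\mathcal X_1$ be the set of tagged states $(n,m,j)$ with $m\le K$. On $\mathcal X_1$ put $\kappa(n,m,j)=\kappa(n+m,j)$. Let $\Sigma$ consist of the states of either kind whose level is at most $K$. It has $d(K+1)(K+2)/2$ elements, and $\kappa=1$ outside it.

At any time, place a unit mass at the current queue state. For each customer present, also place a mass $e^{-st}$ at its tagged state, where $t$ is the time since its arrival. In mode $\kappa$ the mean of this measure evolves under the semigroup generated by
$$\mathcal Q_\kappa=\begin{pmatrix}Q_\kappa&\mathcal U_\kappa\\0&\mathcal T_\kappa-s\end{pmatrix}.\tag{5.1}$$
Here $\mathcal T_\kappa$ is the subgenerator of the tagged customer, and $\mathcal U_\kappa$ leads from $(\ell,j)$ to $(\ell+1,0,j')$ with entry $(U^\kappa_\ell)_{jj'}$. Let $f_\kappa$ be the column of departure rates of the tagged customer. It vanishes except at position 1.

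Choose $q$ larger than $s$ plus every total jump rate. On summable row vectors, $\mathcal Q_\kappa$ is bounded and has its spectrum in the disk $|\theta+q|\le q$. Moreover, $\|e^{t\mathcal Q_\kappa}\|\le1+q/s$. Write $\mathcal R_\kappa(\theta)=(\theta-\mathcal Q_\kappa)^{-1}$.

If mode 1 is used permanently and has stationary distribution $\pi$, the stationary mean measure is
$$\omega_1=\big(\pi,\ \pi\,\mathcal U_1(s-\mathcal T_1)^{-1}\big).$$
Both $\omega_1f_1$ and the restriction $\omega_1|_\Sigma$ are given by Lemma 2.1 and the remark following it.

For $x,y\in\Sigma$ and $\kappa=\kappa(x)$, define
$$F(x,y)=\lim_{\varepsilon\downarrow0}\frac1{(2\pi i)^2}\oint\!\!\oint\frac{1-\tau(\varepsilon-\theta)}{1-\tau(\varepsilon-\theta')}\,\big[\mathcal R_\kappa(\theta)\mathcal R_1(\theta')\big](x,y)\,d\theta\,d\theta',\tag{5.2}$$
$$h(x)=\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\oint\big(1-\tau(\varepsilon-\theta)\big)\Big[\mathcal R_\kappa(\theta)\big(\mathcal R_\kappa(\varepsilon)f_\kappa-\mathcal R_1(\varepsilon)f_1\big)\Big](x)\,d\theta.\tag{5.3}$$
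All integrals are over the positively oriented circle with centre $-q$ and radius $q+\varepsilon/2$. On and inside this circle, $\operatorname{Re}(\varepsilon-\theta)>0$ and hence $|\tau(\varepsilon-\theta)|<1$.

Although (5.1) is an infinite matrix, the integrands can be evaluated with finite matrices. We need the expressions $[\mathcal R_\kappa(\theta)\mathcal R_{\kappa'}(\theta')\varphi](x)$, where $x\in\Sigma$ and $\varphi$ is either a unit vector supported on $\Sigma$ or one of the $f_\kappa$. Introduce blocks of order $2d$,
$$\hat U_\ell=\begin{pmatrix}U_\ell^\kappa&0\\0&U_\ell^{\kappa'}\end{pmatrix},\quad
\hat L_\ell=\begin{pmatrix}L_\ell^\kappa-\theta&I\\0&L_\ell^{\kappa'}-\theta'\end{pmatrix},\quad
\hat D_\ell=\begin{pmatrix}D_\ell^\kappa&0\\0&D_\ell^{\kappa'}\end{pmatrix},$$
and let $\hat{\mathcal Q}$ be the matrix (5.1) built from them. The product of the two resolvents is the upper right block of $(-\hat{\mathcal Q})^{-1}$.

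Factoring out the diagonal matrix with entries $\theta+q$ and $\theta'+q$ expands this inverse as a sum over paths. The sum converges absolutely because both numbers have modulus greater than $q$. We may therefore group the paths as for a Markov chain. The total weight $\hat G$ of first passages one level down solves $\hat D+\hat L\hat G+\hat U\hat G^2=0$. The matrix $\hat W=-(\hat L+\hat U\hat G)$ is invertible, and $\hat R=\hat W^{-1}\hat U$ has spectral radius less than one.

For $x\in\mathcal X_0\cap\Sigma$, let $p_\ell$ be the part of row $x$ of the inverse that lies on level $\ell$ of $\mathcal X_0$. Then $p_{\ell+1}=p_\ell\hat U_\ell\hat W^{-1}$ for $\ell\ge K$. Hence $p_0,\dots,p_K$ solve the finite system on levels $0,\dots,K$, with $\hat L_K$ replaced by $\hat L_K+\hat U_K\hat G$. The vectors $p_\ell\hat U_\ell$ have the form (2.2), so Lemma 2.1 and its remark evaluate the tagged part. For $x\in\mathcal X_1\cap\Sigma$ only the finite recursion (2.3) is needed.

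For Poisson arrivals and exponential services, $\hat G$ is a triangular $2\times2$ matrix. The products of resolvents then involve only rational operations and two square roots.

The limits in (5.2) and (5.3) are controlled by the next lemma, which is proved in the appendix. Let $T_i$ be the sum of $i$ independent copies of $T$, independent also of $T$ itself, and let $\delta_x$ be the unit row vector at $x$.

**Lemma 5.1.** *For $x\in\Sigma$, put $\sigma_x(t)=\delta_x(e^{t\mathcal Q_{\kappa(x)}}-e^{t\mathcal Q_1})$. Then $\sum_{i\ge0}\mathbb E\|\sigma_x(T)e^{T_i\mathcal Q_1}\|_1<\infty$.*

**Theorem 5.2.** *The controlled queue has a unique stationary distribution at inspection epochs. The limits (5.2) and (5.3) exist, the matrix $F$ is nonsingular, and*
$$\bar\lambda\,\psi(s)=\omega_1f_1+\frac{1}{\mathbb ET}\;\omega_1|_\Sigma\,F^{-1}h.\tag{5.4}$$
*If the arrival rate $\bar\lambda$ depends on the control, it is determined by $\psi(0+)=1$.*

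*Proof.* Put $\mathcal P_\kappa=\mathbb Ee^{T\mathcal Q_\kappa}$, and let row $x$ of $\mathcal P$ be row $x$ of $\mathcal P_{\kappa(x)}$. By Lemma 5.1, for $x\in\Sigma$ the series
$$H_x=\sum_{i\ge0}\delta_x(\mathcal P_{\kappa(x)}-\mathcal P_1)\mathcal P_1^i$$
converges absolutely. It has total mass zero on $\mathcal X_0$ and satisfies $H_x(I-\mathcal P_1)=\delta_x(\mathcal P-\mathcal P_1)$. Also put $b_\kappa=\mathbb E\int_0^Te^{t\mathcal Q_\kappa}f_\kappa\,dt$, which is a bounded column.

Replace each $\mathcal Q_\kappa$ by $\mathcal Q_\kappa-\varepsilon$, and mark the resulting objects with $\varepsilon$. Lemma 5.1 and dominated convergence give $H_x^\varepsilon\to H_x$ in the summable norm. Also $b_\kappa^\varepsilon\to b_\kappa$ uniformly. For $\varepsilon>0$,
$$H_x^\varepsilon=\delta_x-\delta_x(I-\mathcal P_{\kappa(x)}^\varepsilon)(I-\mathcal P_1^\varepsilon)^{-1},\qquad b_\kappa^\varepsilon=(I-\mathcal P_\kappa^\varepsilon)\mathcal R_\kappa(\varepsilon)f_\kappa.$$
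Apply Cauchy's formula to $\mathcal P^\varepsilon_\kappa=\tau(\varepsilon-\mathcal Q_\kappa)$ and to $(I-\mathcal P_1^\varepsilon)^{-1}$, and let $\varepsilon\downarrow0$. This proves that the limits exist and that
$$F(x,y)=\delta_x(y)-H_x(y),\qquad h(x)=b_{\kappa(x)}(x)-b_1(x)+H_xb_1.\tag{5.5}$$

Next, a summable solution of $v=v\mathcal P$ with mass zero on $\mathcal X_0$ must vanish. Indeed, the positive and negative parts of its restriction to $\mathcal X_0$ are invariant for the inspection chain and have equal mass. If they were nonzero, both would charge the accessible state, which is impossible. The restriction to $\mathcal X_1$ then vanishes as well, since that block of $\mathcal P$ has norm at most $\tau(s)<1$.

Suppose that $uF=c\,\omega_1|_\Sigma$ for a row $u$ and a scalar $c$, and put
$$v=c\,\omega_1+\sum_{x\in\Sigma}u_xH_x.$$
By (5.5), $v|_\Sigma=u$. Since $\omega_1\mathcal P_1=\omega_1$, we get $v(I-\mathcal P_1)=v(\mathcal P-\mathcal P_1)$. Thus $v=v\mathcal P$, and $v$ has mass $c$ on $\mathcal X_0$.

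Taking $c=0$ shows that $F$ is nonsingular. Taking $c=1$ gives a nonzero summable invariant vector for the inspection chain, and so proves that this chain has a unique stationary distribution.

In the stationary queue, the mean measure at an inspection is $\mathcal P$-invariant. It is summable, because its mass on $\mathcal X_1$ is at most $q/s$. It therefore equals the vector $v$ obtained with $c=1$ and $u=\omega_1|_\Sigma F^{-1}$.

The expected sum of $e^{-sS}$ over the departures in one inspection interval is $\bar\lambda\psi(s)\,\mathbb ET$. By (5.5), it also equals
$$\sum_xv(x)b_{\kappa(x)}(x)=\omega_1b_1+uh.$$
Since $\omega_1\mathcal Q_1=0$, we have $\omega_1b_1=\mathbb ET\,\omega_1f_1$, and (5.4) follows. ∎

Periodic inspection with period $t_0$ is the case $\tau(\theta)=e^{-t_0\theta}$.

## 6 Conclusions

For every stable QBD with finitely many exceptional levels, the sojourn time has an explicit phase-type representation, and we have found the exact maximal degree of its transform. This answers the question raised in [1]. The transform can still be computed when any one of the interarrival, service and inspection distributions is arbitrary.

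Two questions remain open. We have no finite formula when two of these distributions are simultaneously not of phase type. For example, with general services and general inspections, the set $\Sigma$ must also record a remaining service requirement, and $F$ becomes an integral operator. Also, for $d\ge2$ and $K\ge4$ we do not know whether the degree $\delta(K,d)$ can always be matched by a phase-type representation.

## Appendix A Technical proofs

### A.1 The upper bound in Theorem 2.3

Regard $\alpha_0,\dots,\alpha_K$ and $R$ as free data, with (2.2) in force and $R$ of spectral radius less than one. Both $\psi(s)$ and $\chi(s)$ are continuous in $R$. Since $\psi(s)\to0$ as $s\to\infty$, the polynomials $\chi\psi$ that we obtain have bounded degree. It is therefore enough to treat matrices $R$ with distinct nonzero eigenvalues.

Write $\alpha_K=\sum_rr^Ka_r$ with $a_rR=ra_r$, and put $\tilde\alpha_\ell=\sum_rr^\ell a_r$. Then $\tilde\alpha_\ell=\alpha_\ell$ for $\ell\ge K$.

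In this appendix $m$ is not truncated, and $\ell=n+m$. Let $x(n,m)$ be the row of expected times spent at site $(n,m)$, discounted at rate $s$. With $x(n,-1)=0$,
$$x(n,m)(s-L_\ell)=\alpha_{n-1}1_{\{m=0\}}+x(n+1,m)D_{\ell+1}+x(n,m-1)U_{\ell-1},\tag{A.1}$$
and $\psi(s)=\sum_mx(1,m)D_{m+1}\mathbf 1$. Put
$$\varphi_n=\big((s-L-U)^{-1}D\big)^n\mathbf 1,\qquad \rho(n,m)=(L_\ell+U_\ell-s)\varphi_n+D_\ell\varphi_{n-1}.$$
The vector $\rho$ vanishes outside the triangle $\Delta=\{n+m\le K\}$. Multiplying (A.1) by $\varphi_n$ and summing gives $\psi=\sum_n\alpha_{n-1}\varphi_n+\sum_\Delta x\rho$. Summing the geometric part of the first series, we obtain
$$\psi(s)=\sum_ra_r(s-L-U-rD)^{-1}D\mathbf 1+\sum_{n=1}^K(\alpha_{n-1}-\tilde\alpha_{n-1})\varphi_n+\sum_\Delta x(n,m)\rho(n,m).\tag{A.2}$$

It remains to locate the poles of $x$ on $\Delta$. Define $g(n,-1)=0$ and
$$g(n,m)=\sum_rr^{n-1}a_r(s-L-rD)^{-1}\big(U(s-L-rD)^{-1}\big)^m.$$
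This solves (A.1) with $\tilde\alpha$ in place of $\alpha$ and with the blocks $U,L,D$ on every level.

For $n>K$ the two systems coincide. Induction on $m$ shows that their solution bounded in $n$ is unique, since the powers of $D(s-L)^{-1}$ tend to zero. Thus $y=x-g$ vanishes for $n>K$, and
$$y(n,m)(s-L_\ell)=c(n,m)+y(n+1,m)D_{\ell+1}+y(n,m-1)U_{\ell-1},\tag{A.3}$$
where
$$\begin{aligned}c(n,m)={}&(\alpha_{n-1}-\tilde\alpha_{n-1})1_{\{m=0\}}+g(n,m)(L_\ell-L)\\&+g(n+1,m)(D_{\ell+1}-D)+g(n,m-1)(U_{\ell-1}-U).\end{aligned}$$

On $\Delta$, equation (A.3) expresses $y$ as a finite sum over paths in the square $1\le n\le K$, $0\le m<K$. A path starts with a term $c$, whose denominator divides $\prod_r\chi_{L+rD}^K$. It then collects a factor $(s-L_\ell)^{-1}$ at each site it visits. The same denominator also serves for $g$ on $\Delta$.

Each step decreases $n-m$ by one. A path therefore visits at most $\ell$ sites on a level $\ell\le K$. The sites of the square above level $K$ have $3-K\le n-m\le K-1$, so a path visits at most $(2K-3)^+$ of them. Finally, for $n\le K$ the denominator of $\varphi_n$ divides $\chi_{L+U}^K$. By (A.2), $\chi\psi$ is a polynomial.

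If $d=1$, then $rD=U$, so the factors $\chi_{L+U}$ and $\chi_{L+rD}$ coincide. Together they contribute order at most $(m+1)+n\le K+1$ to a term $x(n,m)\rho(n,m)$ of (A.2). For $K\ge1$ their joint exponent $2K$ may thus be replaced by $K+1$. ∎

### A.2 Sharpness in Theorem 2.3

We choose coordinates in which the stationary distribution is explicit. We then compute the leading coefficient at each possible pole and show that none vanishes identically. Assume first that $d\ge2$.

**Coordinates.** Take as parameters $\alpha_0$ and the matrices $W_\ell,R_\ell,G_\ell$ for $1\le\ell\le K+1$, subject to $G_\ell\mathbf 1=\mathbf 1$. The matrices with index $K+1$ are denoted by $W,R,G$ and are used on all higher levels. Set
$$U_\ell=W_\ell R_\ell,\quad D_\ell=W_\ell G_\ell,\quad L_\ell=-W_\ell(I+R_\ell G_{\ell+1}),\quad\alpha_\ell=\alpha_{\ell-1}R_\ell.$$
On level zero take $L_0=-I$ and $U_0=\mathbf 1\alpha_0/(\alpha_0\mathbf 1)$. All row sums of the generator are then zero.

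Let $\mathcal O$ be the open set of real parameters for which $R$ has spectral radius less than one and $\alpha_0$, $G_\ell$, $U_\ell$, $D_\ell$ and the off-diagonal entries of $L_\ell$, $\ell\ge1$, are positive. It is nonempty, since every stable QBD with positive rates provides a point of it.

On $\mathcal O$, the matrix $-W_\ell=L_\ell+U_\ell G_{\ell+1}$ is a subgenerator with negative row sums, so $W_\ell^{-1}\ge0$. The vectors $\alpha_0G_1$ on level zero and $\alpha_{\ell-1}W_\ell^{-1}$ on level $\ell\ge1$ are summable and satisfy the balance equations. Thus the QBD is stable, and its arrival vectors are the $\alpha_\ell$ up to a common factor. That factor does not affect the poles.

**Separation of the poles.** For $\epsilon\in\{0,1\}$, and $r$ either zero or an eigenvalue of $R$, write
$$L+\epsilon U+rD=-WA_{\epsilon,r},\qquad A_{\epsilon,r}=I+RG-\epsilon R-rG.$$
For generic $R,G$, the eigenvalues of $R$ are distinct and nonzero, and $R$ and $G$ are linearly independent. Hence the matrices $A_{\epsilon,r}$ are distinct. They are also generically invertible, since the product of their determinants is a polynomial equal to one at $R=0$.

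For fixed invertible $A$, the polynomial $\det(s+WA)$ is irreducible in $(s,W)$, as is the characteristic polynomial of a generic matrix. Different $A$ give different polynomials, as the coefficient $\operatorname{tr}(WA)$ shows. Their discriminants and pairwise resultants in $s$ are therefore nonzero polynomials in $W$. Moreover, each $L_\ell$ with $\ell\le K$ can be varied freely through $W_\ell$.

We can thus choose a point of $\mathcal O$ at which all eigenvalues of the matrices in (2.6) are distinct and nonzero. We may also require that all $R_\ell$ and $G_\ell$ are invertible and all $a_r$ are nonzero. These properties persist in a small complex ball about this point. In this ball each eigenvalue $\sigma$ and its left and right eigenvectors $v,w$, normalized by $vw=1$, can be chosen holomorphic. The corresponding resolvent has principal part $wv/(s-\sigma)$.

**Leading coefficients.** For $K\ge1$ put
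$$\xi=x(K,0)U_K-g(K,0)U,\qquad \eta=D(s-L_K)^{-1}\rho(1,K-1).$$
The table gives the coefficient of $(s-\sigma)^{-k}$ in $\psi$, with $\xi$ and $\eta$ evaluated at $\sigma$.

| $\sigma$ is an eigenvalue of | $k$ | coefficient |
|---|---|---|
| $L+U+rD$ | $1$ | $(a_rw)(vD\mathbf 1)$ |
| $L+U$, if $K\ge1$ | $K$ | $(\xi w)(vDw)^{K-1}(vD\mathbf 1)$ |
| $L+rD$, if $K\ge1$ | $K$ | $r(a_rw)(vUw)^{K-1}(v\eta)$ |
| $L$, if $K\ge2$ | $2K-3$ | $c_K(\xi w)(vUw)^{K-2}(vDw)^{K-2}(v\eta)$ |

The first line is immediate from (A.2).

For the second line, only the terms containing $\varphi_K$ matter. By (A.1) and its counterpart for $g$, the row multiplying $\varphi_K$ is
$$\alpha_{K-1}-\tilde\alpha_{K-1}+x(K,0)(L_K+U_K-s)=x(K,0)U_K-g(K,0)(s-L).$$
Now use $(\sigma-L)w=Uw$.

For the third line, $x(n,m)$ has a pole of order at most $m+1$, so only the site $(1,K-1)$ contributes. At sites above level $K$, equation (A.3) shows that $y(n,m)$ has order at most $m$. The leading part of $x(1,K-1)$ is therefore that of $g(2,K-1)D(s-L_K)^{-1}$.

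For the fourth line, a contributing path must run from $(K,1)$ to $(2,K-1)$ while staying above level $K$, and then step to $(1,K-1)$. Its input at $(K,1)$ is $c(K,1)+y(K,0)U_K=\xi$. Between $(K,1)$ and $(2,K-1)$ it makes $K-2$ steps of each kind. The number $c_K$ of such paths is positive, since the steps may alternate, beginning with an arrival.

It remains to consider an eigenvalue $\sigma$ of $L_\ell$, $1\le\ell\le K$. Expand (2.3)–(2.5) along paths. Only paths through all $\ell$ sites of level $\ell$ contribute a pole of order $\ell$. Its coefficient is
$$(\iota w)\,(vNw)^{\ell-1}\,(v\zeta),\tag{A.4}$$
where, at $s=\sigma$,
$$\begin{aligned}\iota&=\alpha_{\ell-1}+x(\ell+1,0)D_{\ell+1},\qquad \zeta=D_\ell\mathbf 1+U_\ell\,\psi_{1,\ell},\\
N&=D_\ell(s-L_{\ell-1})^{-1}U_{\ell-1}+U_\ell(s-L_{\ell+1})^{-1}D_{\ell+1}.\end{aligned}$$
Here $\psi_{1,\ell}$ is the vector of transforms from site $(1,\ell)$. The factor containing $N$ is absent when $\ell=1$.

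**Nonvanishing.** We use the following observation. As a matrix runs through its complex conjugacy class, the eigenvectors belonging to a fixed simple eigenvalue run through all pairs $v,w$ with $vw=1$. Hence, for a fixed nonzero row $p$, column $b$ or matrix $E$, none of $pw$, $vb$ and $vEw$ vanishes identically. They depend rationally on the conjugating matrix, so none vanishes identically near the identity either.

In the table, $\sigma$ is an eigenvalue of a matrix $-WA$, which can be conjugated by varying $W$ alone. Since $vW=-\sigma vA^{-1}$,
$$vUw=-\sigma vA^{-1}Rw,\qquad vDw=-\sigma vA^{-1}Gw,\qquad vD\mathbf 1=-\sigma vA^{-1}\mathbf 1.$$
The observation applies to these three factors and to $a_rw$.

For $\xi w$ and $v\eta$ we vary $W_K$ and $R_K$, which leaves $\sigma,v,w$ fixed. As $W_K$ varies, the matrix
$$\Gamma=(\sigma-L_K)^{-1}W_K=(\sigma W_K^{-1}+I+R_KG)^{-1}$$
ranges over an open set. We have $g(K+1,0)=\alpha_{K-1}R_KX$, with $X$ independent of $W_K$ and $R_K$. Consequently,
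$$\xi w=\alpha_{K-1}(I+R_KXD)\,\Gamma\,R_Kw-g(K,0)Uw,\qquad v\eta=vD\,\Gamma\,(R_K\varphi_1+\mathbf 1)-vD\varphi_1.$$
For generic $R_K$, the rows and columns adjacent to $\Gamma$ are nonzero. The subtracted terms do not depend on $W_K$. Both expressions are therefore nonconstant.

For (A.4), use $L_\ell$ instead of $W_\ell$ as a coordinate. The three factors are rational in $R_\ell$ and regular at $R_\ell=0$. At that value, $U_\ell=0$, $x(\ell+1,0)=0$ and $D_\ell=-L_\ell G_\ell$. The factors become
$$\alpha_{\ell-1}w,\qquad-\sigma vG_\ell(\sigma-L_{\ell-1})^{-1}U_{\ell-1}w,\qquad-\sigma v\mathbf 1.$$
By the observation, applied to conjugations of $L_\ell$, none vanishes identically.

The product of all the leading coefficients is thus a holomorphic function on the ball that is not identically zero. It is nonzero at some real point of $\mathcal O$. At that point every root of $\chi$ is a pole of full multiplicity, and the degree is $\delta(K,d)$.

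**The case $d=1$, $K\ge1$.** The same argument applies, except that the second and third lines of the table merge at $\sigma=-D$. Order $K+1$ can come only from the $K$ sites on level $K$. At such a site the leading terms are
$$x(n,m)\sim\frac{a_rr^nU^mD}{(\sigma-L_K)(s+D)^{m+1}},\qquad \rho(n,m)\sim\frac{(D-D_K)D^n}{(s+D)^n}.$$
Since $rD=U$, all these sites contribute equally. The total coefficient is $Ka_rU^KD(D-D_K)/(\sigma-L_K)$, which is not identically zero. This completes the proof of Theorem 2.3. ∎

### A.3 Proof of Lemma 5.1

Let $o$ be the distinguished state of the stable mode 1. By homogeneity above level $K$, its mean hitting time from level $\ell$ is at most $c(1+\ell)$. Here and below, $c$ denotes a finite constant that may depend on $s$ and on the model. Since $\pi$ has a geometric tail, the mean hitting time from $\pi$ is also finite.

We use the following result of Pitman [11]. If an aperiodic positive recurrent chain with transition matrix $P$ reaches $o$ in finite mean time from its stationary distribution $\pi$, then $\sum_k\|\delta_oP^k-\pi\|_1<\infty$. Apply it to an aperiodic uniformization of $Q_1$ on the closed class of $o$. It gives $\int_0^\infty\|\delta_oe^{tQ_1}-\pi\|_1dt<\infty$. Conditioning on the first visit to $o$ then yields
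$$\int_0^\infty\|\delta_{(\ell,j)}e^{tQ_1}-\pi\|_1\,dt\le c(1+\ell).\tag{A.5}$$

Let $\sigma$ be a summable row with mass zero on $\mathcal X_0$. Write $u(t)$ for the norm of the restriction of $\sigma e^{t\mathcal Q_1}$ to $\mathcal X_0$. By (A.5), $\int_0^\infty u\le c\sum_{\ell,j}(1+\ell)|\sigma(\ell,j)|$. The restriction to $\mathcal X_1$ has norm at most
$$\|\sigma\|_1e^{-st}+q\int_0^tu(t')e^{-s(t-t')}dt'.$$
Therefore
$$\int_0^\infty\|\sigma e^{t\mathcal Q_1}\|_1dt\le c\Big(\|\sigma\|_1+\sum_{\ell,j}\ell\,|\sigma(\ell,j)|\Big).\tag{A.6}$$

The semigroup is bounded, so for $k\ge1$ the supremum of the integrand over $[k,k+1]$ is at most a constant times its integral over $[k-1,k]$. On $[0,1]$ it is at most $c\|\sigma\|_1$. The expected number of renewal epochs $T_i$ in a unit interval is uniformly bounded. Hence $\sum_i\mathbb E\|\sigma e^{T_i\mathcal Q_1}\|_1$ also satisfies the bound in (A.6).

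Finally, take $\sigma=\sigma_x(t)$. It has mass zero on $\mathcal X_0$ and norm at most $2(1+q/s)$. Its first absolute moment in the level on $\mathcal X_0$ is at most $2(K+qt)$. The sum is therefore at most $c(1+t)$, and the lemma follows from $\mathbb ET<\infty$. ∎
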